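\documentclass{elsarticle}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{corl}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\H{\mathcal{H}}
\def\K{\mathcal{K}}
\def\L{\mathcal{L}}
\def\ac{\mathrm{ac}}
\DeclareMathOperator{\tr}{Tr}
\renewcommand{\phi}{\varphi}

\title{Operator trace functions and the range of the spectral shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a self-adjoint operator $D$ and a self-adjoint $A$ in the Schatten class $\L^n$, the trace of the $n$-th Taylor remainder of $f(D+A)$ is the integral of $f^{(n)}$ against the spectral shift function of order $n$. We determine which functions arise in this way, for every $n\geq 2$. For even $n$ they are the nonnegative integrable functions with a lower semicontinuous representative. For odd $n$ they are all real integrable functions. The case $n=2$ answers a question of Gesztesy, Pushnitski and Simon in the negative. We also disprove their conjecture that regularity of Koplienko's spectral shift function forces the absolutely continuous spectrum to be preserved. The proofs rest on the Taylor expansion of trace functions in divided differences.
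\end{abstract}
\maketitle

\section{Introduction}

Let $D$ be a self-adjoint operator and $A$ a self-adjoint element of the Schatten class $\L^n$. The $n$-th Taylor remainder $R_n(f)$ of $f(D+A)$ satisfies
$$
\tr R_n(f) = \int_\R f^{(n)}(\lambda)\, \eta_n(\lambda; D,A)\, d\lambda
$$
for an integrable function $\eta_n$, the {\it spectral shift function of order $n$}. This is due to Krein \cite{Kre53} for $n=1$, to Koplienko \cite{Kop84} for $n=2$, and to Potapov, Skripka and Sukochev \cite{PSS13} for $n \geq 3$. For $n=1$ every real integrable function occurs, and the absolutely continuous spectrum is stable under trace class perturbations. Gesztesy, Pushnitski and Simon \cite{GPS08} studied the analogous matters for $n=2$. They realized every nonnegative Riemann integrable function of compact support as an $\eta_2$, and their list of open problems contains the following two, which we put in our notation.

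\medskip
\noindent{\bf Question.} Is every nonnegative integrable function of compact support an $\eta_2$?

\medskip
\noindent{\bf Conjecture.} Let $A \in \L^2$ and $(a,b) \subset \sigma(D) \cap \sigma(D+A)$. Suppose that on $(a,b)$ both $\eta_2(\cdot\,;D,A)$ and $\eta_2(\cdot\,;D+A,-A)$ are of bounded variation, with distributional derivatives in $L^p$ for some $p>1$. Then $\sigma_\ac(D)$ and $\sigma_\ac(D+A)$ coincide in $(a,b)$.
\medskip

To our knowledge both have remained open. We settle them here, the first one in all orders. Our main result (Theorem \ref{thm:range} and Corollary \ref{corl:range}) is that, modulo null sets,
$$
\{ \eta_n(\cdot\,;D,A) \} = \left\{ \begin{array}{ll}
\{ \phi \in L^1(\R) : \phi \geq 0 \text{ lower semicontinuous} \} & (n \text{ even}),\\[1mm]
\{ \phi \in L^1(\R) : \phi \text{ real} \} & (n \text{ odd}).
\end{array}\right.
$$
All these functions are obtained by perturbing any single operator $D$ with spectrum $\R$. In particular, the answer to the Question is no. The Conjecture fails as well, and no stronger smoothness hypothesis can save it. Indeed, any nonzero function in the first class is equal to both of the above functions $\eta_2$ for some pair in which $D$ has absolutely continuous spectrum on its whole support and $D+A$ has pure point spectrum (Theorem \ref{thm:ac}).

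We start from van Suijlekom's expansion \cite{Sui11} of $\tr f(D+A)$, whose terms are integrals over simplices or, in an eigenbasis of $D$, sums of divided differences. For matrices, all terms of order $k \geq 2$ turn out to be moments of one positive measure on the plane:
\begin{equation}
\label{eq:intro}
\frac1k \sum_{i_1,\ldots,i_k} A_{i_1i_2} \cdots A_{i_ki_1}\, f'[\lambda_{i_1},\ldots,\lambda_{i_k}] = \frac{1}{(k-2)!}\int f^{(k)}(x)\, y^{k-2}\, d\varpi(x,y).
\end{equation}
Summing over $k \geq n$ exhibits $\eta_n$ as an average of bumps of positive width, and this is the source of the semicontinuity.

The positivity of $\varpi$ is deduced from Hein\"avaara's tracial joint spectral measures \cite{Hei25}, which generalize Stahl's theorem \cite{Sta13}. That the spectral shift functions of even order are nonnegative is known: see \cite{Hei25} for matrices, and Pradhan and Skripka \cite{PS26} for positivity results in infinite dimensions. The idea of building spectral shift functions from direct sums of small blocks is taken from \cite{GPS08}.

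Section \ref{sect:pert} sets up the Taylor expansion and Section \ref{sect:average} proves semicontinuity. The inverse problem is solved in Section \ref{sect:inverse}, and Section \ref{sect:ac} deals with the Conjecture. After a short outlook, an appendix states Hein\"avaara's theorem and derives $\varpi$ from it.

\section{Perturbations and Taylor remainders}
\label{sect:pert}

Throughout, $\H$ is a separable Hilbert space, $D$ is self-adjoint and possibly unbounded, and $A$ is bounded and self-adjoint. We write $D_A = D+A$, and $\|\cdot\|_n$ for the norm of $\L^n$. The simplex $\Delta_k$ consists of the $(s_0,\ldots,s_k)$ with $s_i \geq 0$ and $\sum s_i=1$; its volume is $1/k!$. The Fourier transform of a function or measure on $\R$ is $\widehat \eta(t) = \int e^{it\lambda} \eta(d\lambda)$.

\subsection{Perturbations of unitary groups}

Iterating Duhamel's formula gives, for real $t$ and $u$,
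\begin{multline}
\label{eq:duhamel}
e^{it(D+uA)} = \sum_{k=0}^{n-1} (itu)^k \int_{\Delta_k} e^{is_0tD} A e^{is_1tD} \cdots A e^{is_ktD} d^ks \\
+ (itu)^n \int_{\Delta_n} e^{is_0t(D+uA)} A e^{is_1tD} \cdots A e^{is_ntD} d^ns .
\end{multline}
For $A \in \L^n$ and $k \geq n$ we put
$$
\langle A \rangle_k(t) := \int_{\Delta_k} \tr e^{is_0tD} A e^{is_1tD} \cdots A e^{is_ktD} \, d^ks .
$$
These are the analogues of the brackets in \cite{Sui11}, with the unitary group in place of the heat operator. They are continuous in $t$, and by H\"older's inequality
\begin{equation}
\label{eq:bound}
|\langle A \rangle_k(t)| \leq \frac{\|A\|_n^n \|A\|^{k-n}}{k!}, \qquad \langle A \rangle_k(0) = \frac{\tr A^k}{k!}.
\end{equation}
If $D$ is a matrix with eigenvalues $\lambda_i$ and $f(x) = e^{itx}$, then Hermite's formula for divided differences identifies $(it)^k \langle A\rangle_k(t)$ with the left-hand side of \eqref{eq:intro}, as in \cite{Sui11}.

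The next lemma allows us to pass from matrices to operators.

\begin{lma}
\label{lma:approx}
Let $A \in \L^n$. There are finite rank projections $P_j$ with range in the domain of $D$ such that $D_j = P_jDP_j$ and $A_j = P_jAP_j$ have the following properties.
\begin{enumerate}
\item $A_j \to A$ in $\L^n$, while $e^{itD_j} \to e^{itD}$ and $e^{it(D_j+A_j)} \to e^{itD_A}$ strongly.
\item For $k \geq n$ the brackets $\langle A_j \rangle_k(t)$, formed with $D_j$, converge to $\langle A \rangle_k(t)$ and obey the bound in \eqref{eq:bound}.
\end{enumerate}
\end{lma}
\begin{proof}
Choose a sequence whose linear span is a core for $D$, and let $P_j$ project onto the span of its first $j$ elements. Then $P_j \to 1$ strongly, so $A_j \to A$ in $\L^n$. On the core we have $D_j \to D$ and $D_j + A_j \to D_A$, which implies strong convergence of the unitary groups \cite[Theorems VIII.21 and VIII.25]{RS80}. It follows that $e^{itD_j}A_j \to e^{itD}A$ in $\L^k$. The second claim now follows from cyclicity of the trace, H\"older's inequality and dominated convergence.
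\end{proof}

\subsection{Spectral shift functions}

For a Schwartz function $f$ let
$$
R_n(f) = f(D+A) - \sum_{k=0}^{n-1} \frac{1}{k!} \frac{d^k}{du^k} f(D+uA)\Big|_{u=0}.
$$

\begin{thm}[\cite{Kre53,Kop84,PSS13}]
\label{thm:ssf}
Let $n \geq 1$ and $A \in \L^n$. There is a unique real $\eta_n = \eta_n(\cdot\,;D,A) \in L^1(\R)$ such that $\tr R_n(f) = \int f^{(n)} \eta_n\, d\lambda$ for all Schwartz functions $f$. If $A \in \L^1$ is positive, then $\eta_1 \geq 0$.
\end{thm}

\begin{lma}
\label{lma:fourier}
For $A \in \L^n$ we have
\begin{equation}
\label{eq:fourier}
\widehat\eta_n(t) = \sum_{k=n}^\infty (it)^{k-n} \langle A \rangle_k(t).
\end{equation}
\end{lma}
\begin{proof}
By \eqref{eq:duhamel}, the remainder $R_n$ of $x \mapsto e^{itx}$ has trace norm at most $|t|^n \|A\|_n^n/n!$. Continuing the iteration shows that its trace is $\sum_{k \geq n} (it)^k \langle A\rangle_k(t)$. Now insert $f(x) = \int g(t) e^{itx} dt$, with $g$ Schwartz, in Theorem \ref{thm:ssf}. This shows that the two sides of \eqref{eq:fourier} agree after integration against $(it)^n g(t)$. Both are continuous, so they are equal.
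\end{proof}

We record three consequences. First, $\int \eta_n = \tr A^n/n!$. Second, $\eta_n$ is additive over countable orthogonal sums of pairs $(D,A)$, provided that the total perturbation is in $\L^n$ and the $L^1$-norms of the summands are summable. Third, for real $\alpha$ and $\delta \neq 0$,
\begin{equation}
\label{eq:scaling}
\eta_n(\alpha + \delta \lambda;\, \alpha + \delta D,\, \delta A) = \delta^n |\delta|^{-1}\, \eta_n(\lambda; D,A).
\end{equation}

\section{Averages of bumps}
\label{sect:average}

\subsection{Second order}

Let $A \in \L^2$. Left multiplication by $e^{it'D_A}$ and right multiplication by $e^{itD}$ are commuting unitary groups on the Hilbert space $\L^2$. Their joint spectral measure in the vector $A$ is a finite positive measure $m$ on $\R^2$ with
$$
\int e^{it'x' + itx}\, dm(x',x) = \tr e^{it'D_A} A e^{itD} A .
$$
Let $\chi(\lambda;x,x')$ be $1$ if $\lambda$ lies strictly between $x$ and $x'$, and $0$ otherwise.

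\begin{prop}
\label{prop:second}
The diagonal $\{x=x'\}$ is a null set for $m$, and for almost every $\lambda$
\begin{equation}
\label{eq:second}
\eta_2(\lambda;D,A) = \int_{x \neq x'} \frac{|x'-\lambda|}{(x'-x)^2}\, \chi(\lambda;x,x')\, dm(x',x).
\end{equation}
\end{prop}
\begin{proof}
We begin with matrices, where the computation is the one familiar from Klein's inequality. Let $\{\psi_i\}$ and $\{\psi'_l\}$ be orthonormal eigenbases of $D$ and $D_A$, with eigenvalues $x_i$ and $x'_l$. Then $(\psi'_l, A\psi_i) = (x'_l - x_i)(\psi'_l,\psi_i)$, and so
\begin{align*}
\tr R_2(f) &= \sum_{i,l} |(\psi'_l,\psi_i)|^2 \big( f(x'_l) - f(x_i) - f'(x_i)(x'_l-x_i) \big) \\
&= \sum_{i,l} |(\psi'_l,A\psi_i)|^2 f[x_i,x_i,x'_l].
\end{align*}
Since $f[x,x,x'] = \int_0^1 (1-u) f''(ux'+(1-u)x)\,du$, this means that
\begin{equation}
\label{eq:second-fourier}
\widehat\eta_2(t) = \int_0^1 (1-u) \tr \big( e^{iutD_A} A e^{i(1-u)tD} A \big)\, du .
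\end{equation}
By Lemmas \ref{lma:approx} and \ref{lma:fourier} both sides pass to the limit, so \eqref{eq:second-fourier} holds in general.

Next we consider the diagonal. The joint spectral measure in a rank one vector of $\L^2$ is a product measure. By Fubini's theorem its restriction to the diagonal is purely atomic. The spectral projection of the diagonal is therefore
$$
X \mapsto \sum_\lambda E_{D_A}(\{\lambda\})\, X\, E_D(\{\lambda\}),
$$
where $E$ denotes spectral projections. It annihilates $A$, because eigenvectors $\psi$ of $D$ and $\psi'$ of $D_A$ with the same eigenvalue satisfy $(\psi',A\psi) = (D_A\psi',\psi) - (\psi',D\psi) = 0$.

Finally, by \eqref{eq:second-fourier} the measure $\eta_2\,d\lambda$ is the image of $(1-u)\,du\,dm$ under $\lambda = ux'+(1-u)x$. Changing variables from $u$ to $\lambda$ for each $x \neq x'$ gives \eqref{eq:second}.
\end{proof}

\subsection{Higher orders}

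For real $v$ put $\kappa_v(y) = |v-y|\,\chi(y;0,v)$, so that
\begin{equation}
\label{eq:kappa}
\int y^{k-2} \kappa_v(y)\, dy = \frac{v^k}{k(k-1)} \qquad (k \geq 2).
\end{equation}
The following is \eqref{eq:intro} for exponential functions. It is proved in the appendix.

\begin{prop}
\label{prop:varpi}
For Hermitian matrices $D$ and $A$ there is a compactly supported positive measure $\varpi$ on $\R^2$ such that
$$
\int e^{itx} y^{k-2}\, d\varpi(x,y) = (k-2)!\, \langle A \rangle_k(t) \qquad (k \geq 2,\ t \in \R).
$$
\end{prop}

Take $t=0$ and compare moments using \eqref{eq:bound} and \eqref{eq:kappa}. We see that the $y$-marginal of $\varpi$ has density $\sum_i \kappa_{v_i}$, where the $v_i$ are the eigenvalues of $A$. In particular, $\varpi$ is supported in $|y| \leq \|A\|$, and in $y \geq 0$ if $A \geq 0$.

\begin{prop}
\label{prop:higher}
Let $n \geq 3$ and $A \in \L^n$, and assume that $n$ is even or $A \geq 0$. Then there is a finite positive measure $\pi$ on $\{(x,y) \in \R^2: y \neq 0\}$ such that for almost every $\lambda$
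\begin{equation}
\label{eq:higher}
\eta_n(\lambda;D,A) = \int \frac{1}{|y|}\, \theta\Big( \frac{\lambda-x}{y} \Big)\, d\pi(x,y), \qquad \theta(u) = \frac{(1-u)^{n-3}}{(n-3)!}\, 1_{(0,1)}(u).
\end{equation}
\end{prop}
\begin{proof}
Let $\varpi_j$ be the measure of the matrices $(D_j,A_j)$ from Lemma \ref{lma:approx}. By our assumption $\pi_j = y^{n-2} \varpi_j$ is a positive measure. Its characteristic function is
$$
\int e^{itx+iuy}\, d\pi_j = \sum_{l=0}^\infty \frac{(iu)^l}{l!}\, (l+n-2)!\, \langle A_j \rangle_{l+n}(t).
$$
The $l$-th term is bounded by $\|A\|_n^n \|uA\|^l / l!$. Hence the series converges pointwise, as $j \to \infty$, to the same expression for $A$, which is continuous in $(t,u)$. By L\'evy's continuity theorem the $\pi_j$ converge weakly to a finite positive measure $\pi$ on $\R^2$. It is supported in $|y| \leq \|A\|$ and satisfies
\begin{equation}
\label{eq:pi}
\int e^{itx} y^l\, d\pi = (l+n-2)!\, \langle A \rangle_{l+n}(t) \qquad (l \geq 0).
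\end{equation}

No mass escapes to the line $y=0$. Indeed, by \eqref{eq:pi} at $t=0$, the $y$-marginal of $\pi$ has the same moments as $y^{n-2} \sum_i \kappa_{v_i}(y)\, dy$, with $v_i$ the eigenvalues of $A$. Both are finite measures with compact support, so they are equal.

Now insert \eqref{eq:pi} in \eqref{eq:fourier} and use $\int u^l \theta(u)\,du = l!/(l+n-2)!$. We find
$$
\widehat\eta_n(t) = \int e^{itx} \sum_{l=0}^\infty \frac{(ity)^l}{(l+n-2)!}\, d\pi = \int \int_0^1 e^{it(x+uy)}\, \theta(u)\, du\, d\pi(x,y).
$$
This is the Fourier transform of the right-hand side of \eqref{eq:higher}.
\end{proof}

\begin{defn}
A function $\phi: \R \to [0,\infty]$ is called {\rm admissible} if it is lower semicontinuous and integrable.
\end{defn}

\begin{corl}
\label{corl:lsc}
Let $n \geq 2$ and $A \in \L^n$. If $n$ is even or $A \geq 0$, then $\eta_n(\cdot\,;D,A)$ is almost everywhere equal to an admissible function.
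\end{corl}
\begin{proof}
The integrands in \eqref{eq:second} and \eqref{eq:higher} are nonnegative and lower semicontinuous in $\lambda$. By Fatou's lemma, so are the integrals.
\end{proof}

\section{The inverse problem}
\label{sect:inverse}

\subsection{Exhaustion by bumps}

Fix $r \geq 1$ and constants $c,C>0$. By a {\it bump} on a compact interval $I$ we mean an upper semicontinuous function $\beta$ with
$$
0 \leq \beta \leq C|I|^r 1_I, \qquad \int \beta \geq c |I|^{r+1}.
$$

\begin{lma}
\label{lma:exhaust}
Let $\phi$ be admissible. One can successively choose finitely or countably many compact intervals $I_k \subset \{\phi>0\}$, with repetitions allowed, in such a way that the following holds. Whichever bump $\beta_k$ on $I_k$ is supplied after each choice, $\phi = \sum_k \beta_k$ almost everywhere.
\end{lma}
\begin{proof}
We may assume $\int \phi>0$. By lower semicontinuity there is a continuous, compactly supported $g$ with $0 \leq g \leq \phi$ and $\int g > \frac12 \int\phi$. For $\delta>0$ consider the disjoint intervals $J_l = l(\delta+\delta^2) + [0,\delta]$, $l \in \Z$, and list each $J_l$ exactly $\lfloor C^{-1}\delta^{-r} \min_{J_l} g \rfloor$ times. The resulting finite list $I_1,\ldots,I_N$ satisfies
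$$
\sum_k C|I_k|^r 1_{I_k} \leq g, \qquad \sum_k C |I_k|^{r+1} \longrightarrow \int g \quad (\delta \to 0).
$$
Fix $\delta$ so small that the last sum exceeds $\frac12 \int \phi$. For any bumps $\beta_k$ on these intervals, the function $\phi - \sum_k \beta_k$ is again admissible, and its integral is at most $(1 - c/(2C)) \int \phi$. Repeating this step drives the integral of the remainder to zero.
\end{proof}

Rank one perturbations provide bumps in every order.

\begin{lma}
\label{lma:rankone}
Let $I = [\alpha,\alpha+2v]$ with $v>0$, and let $\sigma(D) \subset [\alpha,\alpha+v]$. Let $A = v |\psi)(\psi|$ for a unit vector $\psi$. For $n \geq 2$ the function $\eta_n(\cdot\,;D,A)$ has a representative that is a bump on $I$, with $r=n-1$, $C=1$ and $c = 2^{-n}/n!$.
\end{lma}
\begin{proof}
If $f \in C_c^\infty(\R \setminus I)$, then $f(D+uA)$ vanishes for $u=1$ and for $u$ near $0$. Hence $\int f^{(n)}\eta_n=0$, so $\eta_n$ is a polynomial on each component of $\R \setminus I$. Being integrable, it vanishes there. Also, $\int \eta_n = v^n/n! = c|I|^n$.

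The integrand of $\langle A \rangle_{n-1}(t)$ is $v^{n-1}$ times a product of functions of the form $(\psi,e^{istD}\psi)$. Therefore $\langle A \rangle_{n-1} = \widehat\nu$ for a positive measure $\nu$ of mass $v^{n-1}/(n-1)!$. By \eqref{eq:fourier} we have $\widehat\eta_{n-1}(t) = \widehat\nu(t) + it\, \widehat\eta_n(t)$, that is,
$$
\eta_n(\lambda) = \nu\big((-\infty,\lambda]\big) - \int_{-\infty}^\lambda \eta_{n-1}(\lambda')\, d\lambda' \qquad \text{a.e.}
$$
The right-hand side is upper semicontinuous and right continuous. By Theorem \ref{thm:ssf} and Corollary \ref{corl:lsc}, both $\eta_{n-1}$ and $\eta_n$ are nonnegative almost everywhere. So the right-hand side takes values in $[0,v^{n-1}]$ and vanishes outside $I$.
\end{proof}

To place many such perturbations inside a given operator, we need a supply of reducing subspaces.

\begin{lma}
\label{lma:split}
Let $U \subset \sigma(D)$ be open, and let $W_1,W_2,\ldots$ be nonempty open intervals in $U$. There are mutually orthogonal nonzero subspaces $\K_j$ that reduce $D$ and satisfy $\sigma(D|_{\K_j}) \subset W_j$.
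\end{lma}
\begin{proof}
By induction it is enough to find $\K_1$ such that the spectrum of $D$ on $\K_1^\perp$ still contains $U$. If $D$ has an eigenvalue in $W_1$, let $\K_1$ be spanned by a corresponding eigenvector. Otherwise $E_D(W_1 \setminus \mathbb{Q}) = E_D(W_1) \neq 0$. By inner regularity there is then a compact set $F \subset W_1 \setminus \mathbb{Q}$ with $E_D(F) \neq 0$, and we take $\K_1 = E_D(F)\H$. In both cases the spectrum on $\K_1^\perp$ contains $U$ up to a nowhere dense set. Since it is closed, it contains $U$.
\end{proof}

\subsection{The range of the spectral shift}

\begin{thm}
\label{thm:range}
Let $n \geq 2$, let $D$ be self-adjoint, and let $U$ be an open subset of $\R$ contained in $\sigma(D)$.
\begin{enumerate}
\item Every admissible $\phi$ that vanishes outside $U$ is equal to $\eta_n(\cdot\,;D,A)$ for some positive $A \in \L^n$.
\item If $n$ is odd, every real $\phi \in L^1(\R)$ that vanishes outside $U$ is equal to $\eta_n(\cdot\,;D,A)$ for some self-adjoint $A \in \L^n$.
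\end{enumerate}
\end{thm}
\begin{proof}
Let the sequence $(W_j)$ list every open interval in $U$ with rational endpoints infinitely often, and take subspaces $\K_j$ from Lemma \ref{lma:split}.

(1) Apply Lemma \ref{lma:exhaust} to $\phi$. When it presents an interval $I_k = [\alpha_k,\alpha_k+2v_k]$, pick a subspace $\K_j$, not used before, with $W_j \subset [\alpha_k,\alpha_k+v_k]$. Choose a unit vector $\psi_k \in \K_j$, and supply the bump $\beta_k$ that Lemma \ref{lma:rankone} attaches to $D|_{\K_j}$ and $v_k |\psi_k)(\psi_k|$. Then $\sum_k \beta_k = \phi$ almost everywhere. The positive operator $A = \sum_k v_k |\psi_k)(\psi_k|$ satisfies
$$
\tr A^n = n! \sum_k \int \beta_k = n! \int \phi < \infty .
$$
By additivity, $\eta_n(\cdot\,;D,A) = \phi$.

(2) Write $\phi = \sum_k g_k$ with real $g_k \in C_c(U)$ and $\sum_k \|g_k\|_{L^1}<\infty$. Then $\phi = \phi_+ - \phi_-$ almost everywhere, where $\phi_\pm = \sum_k \max(\pm g_k,0)$ are admissible and vanish outside $U$. Divide the $\K_j$ into two families, each of which involves every rational interval in $U$. This gives a decomposition $D = D_+ \oplus D_-$ with $U \subset \sigma(D_\pm)$; the orthogonal complement of all the $\K_j$ is included in the first summand. By (1) there are $A_\pm \in \L^n$ with
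$$
\eta_n(\lambda;D_+,A_+) = \phi_+(\lambda), \qquad \eta_n(\lambda;-D_-,A_-) = \phi_-(-\lambda).
$$
As $n$ is odd, \eqref{eq:scaling} gives $\eta_n(\cdot\,;D_-,-A_-) = -\phi_-$. We take $A = A_+ \oplus (-A_-)$.
\end{proof}

\begin{corl}
\label{corl:range}
For even $n \geq 2$, the spectral shift functions of order $n$ are exactly the admissible functions, modulo null sets. For odd $n \geq 3$ they are exactly the real integrable functions, and those that come from positive perturbations are exactly the admissible ones. In each case, a function of compact support is realized with a bounded operator $D$.
\end{corl}
\begin{proof}
Combine Theorem \ref{thm:ssf} and Corollary \ref{corl:lsc} with Theorem \ref{thm:range}, applied to multiplication by the variable on $L^2(\R)$, or on $L^2$ of a large bounded interval.
\end{proof}

A nonnegative Riemann integrable function is continuous almost everywhere, and thus agrees almost everywhere with its lower semicontinuous envelope. So the case $n=2$ contains the realization theorem of \cite{GPS08}. It also answers their Question.

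\begin{corl}
Let $n$ be even. The indicator function of a compact nowhere dense set of positive measure is not a spectral shift function of order $n$. Moreover, the spectral shift functions of order $n$ form a dense meagre subset of the positive cone of $L^1(\R)$.
\end{corl}
\begin{proof}
A nonzero admissible function is at least $1/k$ on some rational interval, for some integer $k$. This proves the first claim. Each of these countably many conditions defines a closed subset of the cone with empty interior, which proves meagreness. Density holds because nonnegative continuous functions of compact support are admissible.
\end{proof}

\section{The absolutely continuous spectrum}
\label{sect:ac}

In this section $A \in \L^2$, and we abbreviate
$$
\eta = \eta_2(\cdot\,;D,A), \qquad \widetilde\eta = \eta_2(\cdot\,;D_A,-A).
$$

\subsection{Perturbations with pure point spectrum}

Let $D$ be bounded. Take an orthonormal basis $\{\psi_k\}$ and a bounded real sequence $(a_k)$, and define $A$ by $D_A \psi_k = a_k \psi_k$. If $\mu_k$ is the spectral measure of $D$ in $\psi_k$, then
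$$
\|A\|_2^2 = \sum_k \int (a_k-x)^2\, d\mu_k(x).
$$

\begin{lma}
\label{lma:pp}
If this sum is finite, then almost everywhere
\begin{align*}
\eta(\lambda) &= \sum_k \int |a_k-\lambda|\, \chi(\lambda;x,a_k)\, d\mu_k(x), \\
\widetilde\eta(\lambda) &= \sum_k \int |x-\lambda|\, \chi(\lambda;x,a_k)\, d\mu_k(x).
\end{align*}
\end{lma}
\begin{proof}
Since $A\psi_k = (a_k-D)\psi_k$, the measure $m$ in Proposition \ref{prop:second} is $\sum_k \delta_{a_k}(dx') \otimes (a_k-x)^2 \mu_k(dx)$. For the pair $(D_A,-A)$ it is the same measure with the coordinates interchanged.
\end{proof}

We apply this to multiplication by the variable and the Haar basis, as in a standard proof of the Weyl--von Neumann theorem. The point is the choice of the eigenvalues $a_k$.

Let $P$ be a dyadic interval of length $p = 2^{-j} \leq 1$, with centre $c_P$ and left and right halves $P^-$ and $P^+$. The normalized Haar function $h_J$ of an interval $J$ has constant modulus on $J$, so its spectral measure is the uniform distribution on $J$. We consider three ways of attaching two pairs $(a_k,\mu_k)$ to each $P$:
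\begin{enumerate}
\item[(I)] $a_k = c_P$, with $\mu_k$ uniform on $P^\pm$;
\item[(II)] $a_k = c_P \pm p$, with $\mu_k$ uniform on $P^\pm$;
\item[(III)] $a_k = c_P$, with $\mu_k$ the point mass at $c_P \pm p/2$.
\end{enumerate}
To an interval $[l,l+1]$ with $l \in \Z$ we may also attach the two pairs
\begin{enumerate}
\item[(IV)] $a_k = l$ and $a_k = l+1$, with $\mu_k$ uniform on $[l,l+1]$.
\end{enumerate}
Let $T(\lambda)$ be the distance from $\lambda$ to $\Z$, and put
$$
q = T(1-T), \qquad \tau(\lambda) = \sum_{j=0}^\infty 2^{-j}\, T(2^j\lambda).
$$
The function $\tau$ is Takagi's function. We only need that it is continuous, with $0 \leq \tau \leq 1$.

\begin{lma}
\label{lma:table}
Summed over all intervals of the kind described, the contributions of these pairs to the two series in Lemma \ref{lma:pp} are, almost everywhere:
$$
\begin{array}{c|cccc}
 & \textup{(I)} & \textup{(II)} & \textup{(III)} & \textup{(IV)} \\ \hline
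\eta & \tau - 2q & 2 - \tau - 2q & 1-\tau & 2q \\
\widetilde\eta & q & 1+q & \tau & \frac12 - q
\end{array}
$$
In cases \textup{(I)}, \textup{(III)} and \textup{(IV)} an interval contributes only at its own points. In case \textup{(II)} the interval $P$ contributes only within distance $p/2$ of $P$.
\end{lma}
\begin{proof}
The last two assertions are clear from the factor $\chi$. Consider first the intervals of length $1$. By periodicity and reflection symmetry we may take $0<\lambda<\frac12$, so that $T(\lambda)=\lambda$.

In case (I) only the left half of $[0,1]$ contributes, and it gives
$$
\Big( (\tfrac12-\lambda)\, 2\lambda,\ 2\int_0^\lambda (\lambda-x)\,dx \Big) = (T - 2T^2,\ T^2).
$$
In case (II) the left half of $[0,1]$ has $a_k=-\frac12$ and gives $\big((\lambda+\frac12)(1-2\lambda),\ (\frac12-\lambda)^2\big)$. The right half of $[-1,0]$ has $a_k=\frac12$ and gives $(\frac12-\lambda,\ \lambda+\frac14)$. Nothing else contributes, and the total is $(1-T-2T^2,\ \frac12+T^2)$. Case (III) gives $(\frac12-T,\ T)$. Case (IV) gives
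$$
\big( 2\lambda(1-\lambda),\ \tfrac12(1-\lambda)^2 + \tfrac12\lambda^2 \big) = (2q,\ \tfrac12-q).
$$

For intervals of length $2^{-j}$, the expressions for (I)--(III) are to be evaluated at $2^j\lambda$ and multiplied by $2^{-j}$. It remains to sum over $j \geq 0$. One checks on $[0,\frac12]$ that $q(\lambda) = T(\lambda)^2 + \frac12 q(2\lambda)$, and by symmetry this holds on $\R$. Iterating it gives $\sum_j 2^{-j} T(2^j\lambda)^2 = q(\lambda)$, and the table follows.
\end{proof}

The Haar basis of $L^2[l,l+1]$ consists of the constant function, the function $h_{[l,l+1]}$, and the functions $h_{P^\pm}$ for dyadic $P \subset [l,l+1]$. We always give the first two the eigenvalues (IV). We speak of a {\it block of type} (I) or (II) on $[l,l+1]$ according to the rule used for the $h_{P^\pm}$. A block of type (III) is the diagonal pair $(D,D_A)$ with two basis vectors for each dyadic $P \subset [l,l+1]$, and eigenvalues as in (III). In all three cases $A$ is Hilbert--Schmidt, because at level $j$ there are $2^{j+1}$ vectors, each contributing at most $4^{-j}$ to $\|A\|_2^2$.

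\subsection{Counterexamples to the Conjecture}

\begin{prop}
\label{prop:example}
Let $D$ be multiplication by the variable on $L^2([0,2],\C^2)$, so that its spectrum is purely absolutely continuous. There is a self-adjoint $A \in \L^2$ such that $D_A$ has an orthonormal basis of eigenvectors, $[0,2] \subset \sigma(D_A)$, and
$$
\eta = \widetilde\eta = 2 \qquad \text{almost everywhere on } (\tfrac12,\tfrac32).
$$
\end{prop}
\begin{proof}
On both $[0,1]$ and $[1,2]$ use a block of type (I) in the first copy of $L^2$ and a block of type (II) in the second. The eigenvalues $c_P$ are dense in $[0,2]$. Dyadic intervals outside $[0,2]$ would not contribute on $(\frac12,\frac32)$, so Lemma \ref{lma:table} applies there. For $(\eta,\widetilde\eta)$ the first copy gives $(\tau,\frac12)$ and the second gives $(2-\tau,\frac32)$.
\end{proof}

This disproves the Conjecture. In fact the two functions can be prescribed on the whole line.

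\begin{thm}
\label{thm:ac}
Let $\phi \neq 0$ be admissible, and let $S$ be the closure of $\{\phi>0\}$. There are self-adjoint operators $D$ and $A \in \L^2$ such that
$$
\eta = \widetilde\eta = \phi \ \text{ a.e.}, \qquad \sigma_\ac(D) = \sigma(D) = \sigma(D_A) = S,
$$
and $D_A$ has an orthonormal basis of eigenvectors. In particular $\sigma_\ac(D_A) = \emptyset$. If $S$ is compact, then $D$ is bounded.
\end{thm}
\begin{proof}
Let $(D_0,A_0)$ be the orthogonal sum of two blocks of type (I) and one block of type (III), all on $[0,1]$. By Lemma \ref{lma:table} its functions $(\eta,\widetilde\eta)$ vanish outside $[0,1]$, and on $[0,1]$ they are
$$
2\,(\tau,\tfrac12) + (1-\tau,\tau) = (1+\tau,\ 1+\tau).
$$
Moreover $D_0+A_0$ is diagonal, and $\sigma_\ac(D_0) = \sigma(D_0) = \sigma(D_0+A_0) = [0,1]$.

For $I = [\alpha,\alpha+\delta]$ consider the pair $(\alpha+\delta D_0,\ \delta A_0)$. By \eqref{eq:scaling}, both of its functions are equal to
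$$
\beta_I(\lambda) = \delta\, \Big(1 + \tau\Big(\frac{\lambda-\alpha}{\delta}\Big)\Big)\, 1_I(\lambda).
$$
This is a bump on $I$ with $r=1$, $C=2$ and $c=1$. Lemma \ref{lma:exhaust} gives intervals $I_k \subset \{\phi>0\}$ with $\sum_k \beta_{I_k} = \phi$ almost everywhere. Let $(D,A)$ be the orthogonal sum of the corresponding pairs. Then $\|A\|_2^2 = 2\int\phi<\infty$, and $\eta = \widetilde\eta = \phi$ by additivity.

The operator $D_A$ is diagonal. Each of the three spectra in the statement is the closure of $\bigcup_k I_k$. This union has full measure in the open set $\{\phi>0\}$, so its closure is $S$.
\end{proof}

\begin{rem}
One may take $\phi$ to be smooth with compact support, or a Gaussian. Hence no regularity of $\eta$ and $\widetilde\eta$, local or global, implies stability of the absolutely continuous spectrum. Nor do boundary values of the modified perturbation determinant help. By the formula
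$$
\log {\det}_2\big(1+A(D-z)^{-1}\big) = -\int \frac{\eta(\lambda)}{(\lambda-z)^2}\, d\lambda
$$
(see \cite{Kop84,GPS08}), the determinant in Proposition \ref{prop:example} extends holomorphically and without zeros across $(\frac12,\frac32)$. The same holds for the reversed pair.
\end{rem}

\section{Outlook}

For even $n$, positivity and lower semicontinuity are the only constraints on a single spectral shift function. We have not described which pairs $(\eta,\widetilde\eta)$ can occur together. Theorem \ref{thm:ac} settles the case $\eta=\widetilde\eta$. In general the two functions have the same integral, and \eqref{eq:second} shows that their difference can vary on a given scale only through bumps that also enter their sum.

The perturbations in our constructions are far from local. For Hilbert--Schmidt perturbations of the free Jacobi matrix within the class of Jacobi matrices, the absolutely continuous spectrum is preserved, by the work of Deift and Killip \cite{DK99} and of Killip and Simon \cite{KS03}. Theorem \ref{thm:ac} shows that such results cannot follow from properties of $\eta$ and $\widetilde\eta$ alone. It would be interesting to know which admissible functions arise from Jacobi matrices, or from the inner fluctuations of a spectral triple considered in \cite{Sui11}.

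\appendix

\section{A theorem by Hein\"avaara}

We use the main theorem of \cite{Hei25} in the following form.

\begin{thm}[Hein\"avaara]
\label{thm:heinavaara}
For Hermitian matrices $X$ and $Y$ there is a positive measure $\mu$ on $\R^2$ with the following property. Let $g$ be a measurable function such that $g(t)/t$ is locally integrable, and put $G(u) = \int_0^1 g(ut) \frac{1-t}{t}\, dt$. Then for all real $\xi$ and $\zeta$,
$$
\tr G(\xi X+\zeta Y) = \int g(\xi a + \zeta b)\, d\mu(a,b).
$$
\end{thm}

We discard any mass at the origin. Two special cases are needed. For $g(t)=t^M$ with an integer $M \geq 1$ we have $G(u) = u^M/(M(M+1))$. For $g(t) = \max(t-\gamma,0)$ with $\gamma \geq 0$, the function $G$ vanishes on $(-\infty,\gamma]$. Hence $\xi X+\zeta Y \leq \gamma$ implies that $\xi a+\zeta b \leq \gamma$ for $\mu$-almost all $(a,b)$.

\begin{proof}[Proof of Proposition \ref{prop:varpi}]
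{\it Step 1.} We first construct a positive measure $\rho$, supported in a half-strip $|x| \leq 3\|D\|$, $y \leq \|A\|$, such that
\begin{equation}
\label{eq:rho}
\int e^{zx+wy}\, d\rho(x,y) = w^{-2} \tr e^{zD+wA} \qquad (z \in \C,\ \operatorname{Re} w>0).
\end{equation}
For an integer $N > 2\|A\|$ let $\mu_N$ be the measure of $X=D$ and $Y = 1+A/N$. By the above, it is carried by the set where $0<b \leq 1+\|A\|/N$ and $|a| \leq 2\|D\|\, b$. Let $\rho_N$ be the image of $N^2\mu_N$ under $(x,y) = (a,\, N(b-1))$. It is supported in the half-strip, and for real $\xi$
\begin{equation}
\label{eq:rhoN}
\int \Big(1+\frac{\xi x+y}{N}\Big)^M d\rho_N = \frac{N^2}{M(M+1)} \tr \Big(1+\frac{\xi D+A}{N}\Big)^M.
\end{equation}
Fix $w>0$ and take $M = \lceil wN \rceil$. As $N \to \infty$, the right-hand side tends to $w^{-2} \tr e^{w(\xi D+A)}$, and the integrand tends to $e^{w(\xi x+y)}$ uniformly on compact sets. The case $\xi=0$ shows that the $\rho_N$ are locally uniformly bounded. So a subsequence converges vaguely to a positive measure $\rho$.

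To pass to the limit in \eqref{eq:rhoN} we must control the tails. Since $|a| \leq 2\|D\|\,b$, the modulus of the integrand is at most $C_0\, b^M$, where $b = 1+y/N$ and $C_0$ does not depend on $N$. Put $M' = \lceil wN/2 \rceil$. On the set $y<-R$ we have $b^M \leq e^{-R(M-M')/N}\, b^{M'}$, and $\int b^{M'} d\rho_N$ is bounded in $N$ by \eqref{eq:rhoN}. Thus the tails are uniformly small for large $R$. This proves \eqref{eq:rho} for real $z = w\xi$ and $w>0$. The general case follows by analytic continuation.

{\it Step 2.} Consider the entire function
\begin{align*}
\Phi(z,w) &= w^{-2} \tr \big( e^{zD+wA} - e^{zD} - wAe^{zD} \big) \\
&= \int_{\Delta_2} \tr e^{s_0(zD+wA)} A e^{s_1zD} A e^{s_2zD}\, d^2s .
\end{align*}
The second expression bounds $|\Phi|$ by a constant times $\exp(|\operatorname{Re} z|\,\|D\| + |\operatorname{Re} w|\,\|A\|)$. By the Paley--Wiener--Schwartz theorem, $\Phi$ is the Laplace transform of a compactly supported distribution $\varpi$ on $\R^2$.

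In an eigenbasis of $D$, with eigenvalues $\lambda_i$, define the signed measure
$$
\omega = \sum_i \delta_{\lambda_i}(dx) \otimes (A_{ii}-y)\, 1_{\{y<0\}}\, dy .
$$
For $\operatorname{Re} w>0$ its Laplace transform is $w^{-2}\tr(e^{zD}+wAe^{zD})$. By \eqref{eq:rho}, the tempered distributions $e^y\varpi$ and $e^y(\rho-\omega)$ then have the same Fourier transform. Hence $\varpi = \rho-\omega$. So $\varpi$ is a signed measure, and its restriction to the closed half-plane $y \geq 0$ is positive.

Replacing $A$ by $-A$ turns $\Phi(z,w)$ into $\Phi(z,-w)$, and so reflects $\varpi$ in the line $y=0$. Therefore $\varpi$ is positive on $y \leq 0$ as well.

Finally, the Duhamel expansion gives $\Phi(it,w) = \sum_{k \geq 2} w^{k-2} \langle A \rangle_k(t)$. Comparing coefficients of $w^{k-2}$ with those of $\int e^{itx+wy}\, d\varpi$ yields the stated identity.
\end{proof}

\end{document}
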